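\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The sparsest cyclotomic polynomials of order at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary cyclotomic polynomial $\Phi_n$ is known to have more than $n^{1/2}$ nonzero coefficients. We prove that, up to a constant factor, the same bound holds for all squarefree $n$ with at most six prime factors. For every $k\ge2$ we also construct infinitely many squarefree $n$ with $k$ prime factors such that $\Phi_n$ has $O_k(n^{1/2})$ nonzero coefficients.
\end{abstract}

\maketitle

\section{Introduction}

For a squarefree integer $n>1$, the $n$th cyclotomic polynomial is
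\begin{equation}\label{eq-Phi}
\Phi_n(x)=\prod_{d\mid n}(1-x^d)^{\mu(n/d)}.
\end{equation}
By its order we mean the number $k=\omega(n)$ of prime factors of $n$. For odd $n$, the polynomials of orders two and three are called binary and ternary. Let $\theta_n$ be the number of nonzero coefficients of $\Phi_n$.

The problem of how small $\theta_n$ can be for squarefree $n$ goes back at least to Lenstra \cite{Lenstra}. In the binary case a formula of Carlitz \cite{Carlitz} implies $\theta_n>n^{1/2}$. Lenstra found infinitely many binary $\Phi_n$ with $\theta_n<n^{8/13+o(1)}$, and Bzd\c{e}ga \cite{Bzdega-Sparse} lowered the exponent to $1/2+o(1)$. Such polynomials were counted in \cite{Bzdega-Sparse,Fouvry,ShparlinskiWijaya}.

Much less is known in higher orders (see the survey \cite{Sanna}). For ternary polynomials Bzd\c{e}ga \cite{Bzdega-Jumps} obtained $\theta_n>n^{1/3}$ by counting the terms of $(1-x)\Phi_n(x)$. For $k\ge4$ we have not found in the literature any general lower bound with an exponent greater than $1/k$.

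We determine the minimal order of magnitude of $\theta_n$ in each order up to six. The lower bound is as follows.

\begin{theorem}\label{thm-lower}
Let $n$ be a product of $k$ distinct primes and let $n^*$ be the product of the $\min\{k,6\}$ largest of them. Then $\theta_n\ge c_k\sqrt{n^*}$, where $c_k>0$ depends only on $k$.
\end{theorem}

The exponent $1/2$ is attained in every order $k\ge2$, with no factor $n^{o(1)}$ and with no unproved hypothesis on primes.

\begin{theorem}\label{thm-upper}
For every squarefree $m\ge1$ there is a constant $C_m$ such that $\theta_{mqr}\le C_m\sqrt{mqr}$ for infinitely many pairs of distinct primes $q,r\nmid m$.
\end{theorem}

Together these give

\begin{corollary}\label{cor-main}
As $n$ runs over the products of $k$ distinct odd primes, the quantity $\liminf\theta_n/\sqrt n$ is finite for every $k\ge2$ and positive for $2\le k\le6$.
\end{corollary}

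We have not been able to decide whether it is positive for $k\ge7$, so in those orders the problem remains open.

Section 2 contains two lemmas and the statement of the Maynard--Tao theorem. In Section 3 we bound $\theta_n$ from below under the assumption that certain linear equations in the divisors of $n$ have no small solutions. As in \cite{Bzdega-Jumps}, we count the terms of a multiple of $\Phi_n$, but the multiplier is now a product of $2^{k-1}$ binomials. In Section 4 we analyse these equations and obtain Theorem \ref{thm-lower}. Section 5 is devoted to Theorem \ref{thm-upper}.

\section{Preliminaries}

Until the end of Section 4, $n$ is a product of $k\ge1$ distinct primes, and the constants implied by $\gg$ depend only on $k$. We put
$$u=2^{k-1},\qquad \delta=2^{-k(k+2)},\qquad K=6u(2/\delta)^u,\qquad \eps=\frac1{5K}.$$
We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from $\alpha$ to the nearest integer.

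A divisor $d$ of a squarefree number $M$ is called a \emph{numerator} of $M$ if $\mu(M/d)=1$, and a \emph{denominator} of $M$ if $\mu(M/d)=-1$. Thus $n$ has $u$ numerators and $u$ denominators.

\begin{lemma}\label{lem-shift}
For every $g\mid n$ there is $\xi\in\frac1g\mathbb Z$ such that $\|a\xi\|\ge\delta$ whenever $a\mid n$ and $g\nmid a$.
\end{lemma}

\begin{proof}
We take $\xi=\sum_{p\mid g}h_p/p$ and choose the integers $h_p$ in increasing order of the primes $p$. For $a$ as in the statement, let $p(a)$ be the largest prime which divides $g$ but not $a$. Modulo $1$, the number $a\xi$ depends only on the $h_p$ with $p\le p(a)$.

For $p\le2^{k+1}$ put $h_p=1$. If $p(a)\le2^{k+1}$, then $a\xi$ is not an integer and its denominator is at most $2^{k(k+1)}$, so $\|a\xi\|\ge\delta$.

Now let $p>2^{k+1}$ and $p(a)=p$. As $h_p$ runs over the residues modulo $p$, the number $a\xi$ runs over $p$ equally spaced points modulo $1$. At most $2\delta p+1$ of them satisfy $\|a\xi\|<\delta$. There are at most $2^k$ divisors $a$, and $2^k(2\delta p+1)<p$, so one value of $h_p$ suits all of them.
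\end{proof}

\begin{lemma}\label{lem-measure}
Let $\mathcal B$ be a finite nonempty set of integers, let $B(x)=\sum_{b\in\mathcal B}x^b$, and let $\nu$ be the probability measure $|B(e(\alpha))|^2\,d\alpha/\#\mathcal B$ on $\mathbb R/\mathbb Z$.
\begin{itemize}
\item[(a)] For any integers $a_1,\ldots,a_u$ we have
$$\nu\{\alpha:\|a_i\alpha\|\le\delta/2\text{ for all }i\}\ge(\delta/2)^u.$$
\item[(b)] If $a$ is an integer and none of $a,2a,\ldots,Ka$ belongs to $\mathcal B-\mathcal B$, then
$$\nu\{\alpha:\|a\alpha\|\le1/(2K)\}\le3/K.$$
\end{itemize}
\end{lemma}

\begin{proof}
For an integer $j$, the integral $\int e(j\alpha)\,d\nu$ is nonnegative, and it vanishes unless $j\in\mathcal B-\mathcal B$.

The function $T(\alpha)=\max\{0,1-2\|\alpha\|/\delta\}$ has an absolutely convergent Fourier series with nonnegative coefficients and constant term $\delta/2$. Therefore
$$\int\prod_{i=1}^uT(a_i\alpha)\,d\nu\ge(\delta/2)^u.$$
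The integrand is at most $1$ and vanishes outside the set in (a). This proves (a).

For (b) we use the Fej\'er kernel
$$F(\alpha)=\sum_{|j|<K}\Big(1-\frac{|j|}K\Big)e(j\alpha)=\frac1K\Big(\frac{\sin\pi K\alpha}{\sin\pi\alpha}\Big)^2.$$
By the assumption, $\int F(a\alpha)\,d\nu=1$. It remains to note that $F\ge0$ and that $F(\alpha)\ge4K/\pi^2>K/3$ for $\|\alpha\|\le1/(2K)$.
\end{proof}

In Section 5 we need the Maynard--Tao theorem for the linear forms $a_iX+1$. These forms are admissible, since their product equals $1$ at $X=0$.

\begin{proposition}[Maynard--Tao; see \cite{Maynard}, and \cite{BFT} for the formulation]\label{pre-MT}
There is an integer $H$ such that, for any distinct positive integers $a_1,\ldots,a_H$, at least two of the numbers $a_1X+1,\ldots,a_HX+1$ are prime for infinitely many positive integers $X$.
\end{proposition}

\section{A criterion for many nonzero coefficients}

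Let $M$ be squarefree. A \emph{box} for $M$ is a system $(d_1,\ldots,d_h;L_1,\ldots,L_h)$ of distinct denominators $d_j$ of $M$ and positive real numbers $L_j$ such that, for all integers $c_j$ with $|c_j|<L_j$,
\begin{itemize}
\item[(i)] $c_1d_1+\ldots+c_hd_h\ne0$, unless $c_1=\ldots=c_h=0$;
\item[(ii)] $c_1d_1+\ldots+c_hd_h\ne ma$ for every numerator $a$ of $M$ and every integer $m$ with $1\le m\le K$.
\end{itemize}
The \emph{volume} of the box is $L_1\cdots L_h$. Here $K$ is always the constant attached to $k=\omega(n)$.

\begin{theorem}\label{thm-criterion}
If a divisor $M$ of $n$ has a box of volume $V$, then $\theta_n\gg V$.
\end{theorem}

\begin{proof}
Put $g=n/M$ and $N_j=\lceil L_j\rceil$, and define
$$B(x)=\prod_{j=1}^h\frac{1-x^{gN_jd_j}}{1-x^{gd_j}},\qquad P(x)=\prod_a(1-x^a),$$
where $a$ runs over the numerators of $n$. Since $N_j-1<L_j$, condition (i) shows that $B(x)=\sum_{b\in\mathcal B}x^b$ for a set $\mathcal B$ of $N_1\cdots N_h\ge V$ multiples of $g$.

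The numbers $gd_j$ are distinct denominators of $n$, so by \eqref{eq-Phi}
$$P(x)B(x)=\Phi_n(x)\prod_{j=1}^h(1-x^{gN_jd_j})\prod_d(1-x^d),$$
where $d$ runs over the other $u-h$ denominators of $n$. The right side has at most $2^u\theta_n$ nonzero coefficients. The coefficients of the left side are at most $2^u$ in absolute value. With $\nu$ as in Lemma \ref{lem-measure}, Parseval's identity gives
\begin{equation}\label{eq-parseval}
8^u\theta_n\ge\int_0^1|P(e(\alpha))B(e(\alpha))|^2\,d\alpha\ge V\int|P(e(\alpha))|^2\,d\nu.
\end{equation}

If a numerator $a$ of $n$ is divisible by $g$, then $a/g$ is a numerator of $M$. By (ii), Lemma \ref{lem-measure}(b) applies to such $a$. Let $E$ be the set of $\alpha$ such that
\begin{itemize}
\item $\|a\alpha\|\le\delta/2$ for all numerators $a$ of $n$, and
\item $\|a\alpha\|>1/(2K)$ for all numerators $a$ of $n$ divisible by $g$.
\end{itemize}
By Lemma \ref{lem-measure},
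$$\nu(E)\ge(\delta/2)^u-3u/K=\tfrac12(\delta/2)^u.$$

Take $\xi$ from Lemma \ref{lem-shift}. As $B$ is a polynomial in $x^g$, we have $\nu(E+\xi)=\nu(E)$. Let $\alpha\in E$ and let $a$ be a numerator of $n$. If $g\mid a$, then $\|a(\alpha+\xi)\|=\|a\alpha\|>1/(2K)$. If $g\nmid a$, then $\|a(\alpha+\xi)\|\ge\delta/2>1/(2K)$. Since $|1-e(\beta)|\ge4\|\beta\|$, it follows that $|P(e(\beta))|\ge(2/K)^u$ for $\beta\in E+\xi$. Hence the last integral in \eqref{eq-parseval} is at least $\frac12(\delta/2)^u(2/K)^{2u}$, a positive number depending only on $k$.
\end{proof}

\section{A lower bound for $\theta_n$}

In the three lemmas of this section all primes are assumed to be greater than $5K$. A prime $t$ has the box $(1;t)$, because its only numerator is $t$. We obtain further boxes by adjoining two primes at a time.

\begin{lemma}\label{lem-extend}
Let $(d_1,\ldots,d_h;L_1,\ldots,L_h)$ be a box for $M$. Let $y<z$ be primes not dividing $M$, let $d$ be a denominator of $M$, and let $0<L\le y$. Suppose that for no numerator $a$ of $M$ does the equation
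$$ma=cd+yz(c_1d_1+\ldots+c_hd_h)$$
have an integer solution with $1\le m\le K$, $0<|c|<L$ and $|c_j|<L_j$. Then
$$(d,yzd_1,\ldots,yzd_h;L,L_1,\ldots,L_h)$$
is a box for $yzM$.
\end{lemma}

\begin{proof}
The numbers $d,yzd_1,\ldots,yzd_h$ are distinct denominators of $yzM$. Consider $S=cd+yz\sum c_jd_j$ with $|c|<L$ and $|c_j|<L_j$. If $y$ or $z$ divides $S$, then it divides $c$, and so $c=0$. In particular, (i) follows from the same property of the given box.

Suppose that $S=ma$, where $1\le m\le K$ and $a$ is a numerator of $yzM$. If $(a,yz)>1$, then $c=0$ and $yz\mid a$. In this case $a/(yz)$ is a numerator of $M$, which contradicts (ii) for the given box. If $(a,yz)=1$, then $a$ is a numerator of $M$, and $c\ne0$ because $y\nmid ma$. This contradicts the hypothesis.
\end{proof}

Fix primes $s<t$. We call a prime $w<s$ \emph{exceptional} if
\begin{equation}\label{eq-exceptional}
mt\equiv c\pmod{ws}\quad\text{for some integers }1\le m\le K,\ |c|<\eps w.
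\end{equation}
If $w$ is not exceptional, then Lemma \ref{lem-extend}, applied to the box $(1;t)$, shows that
\begin{equation}\label{eq-three}
(1,ws;\eps w,t)\text{ is a box for }wst.
\end{equation}
On the other hand, exceptional primes force $t$ to be large.

\begin{lemma}\label{lem-exceptional}
If $W$ is a product of distinct exceptional primes, then $Ws<2Kt$.
\end{lemma}

\begin{proof}
We may assume that $W>1$. Let $(m,c)$ satisfy \eqref{eq-exceptional} for one fixed prime factor of $W$, and let $(m',c')$ satisfy it for an arbitrary prime factor $w'$ of $W$. Then $m'c\equiv mm't\equiv mc'\pmod s$ and $|m'c-mc'|<2K\eps s<s$, so $m'c=mc'$. Consequently
$$m'(mt-c)=m(m't-c')\equiv0\pmod{w'},$$
and $w'$ divides $mt-c$. Thus $Ws$ divides $mt-c$, while $0<mt-c<2Kt$.
\end{proof}

In the next step no new exceptions arise, provided that the denominator $d$ is chosen according to the size of $t$.

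\begin{lemma}\label{lem-five}
Let $w,y,z$ be distinct primes smaller than $s$, with $y<\min\{w,z\}$. If $w$ is not exceptional, then $wyzst$ has a box of volume at least $\eps^2wy\min\{t,zs\}$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem-extend} to the box \eqref{eq-three}. The numerators of $wst$ are $w$, $s$, $t$, $wst$. For each of these values of $a$ we have to exclude the equation
\begin{equation}\label{eq-five}
ma=cd+c_1yz+c_2yzws,\qquad 1\le m\le K,\quad 0<|c|<L,\quad |c_1|<\eps w.
\end{equation}

\emph{Case 1: $4Kt\le yz$.} We take $d=1$ and $L=\eps y$. If $a\in\{w,s,t\}$, then
$$0<ma-c<2Kt<yz,$$
so $yz\nmid ma-c$ and \eqref{eq-five} fails. Let $a=wst$. We have $|c+c_1yz|<2\eps wyz<wst$, and therefore
$$0<ma-c-c_1yz<2Kwst<yzws.$$
Again \eqref{eq-five} fails. The resulting box has volume $\eps^2wyt$.

\emph{Case 2: $4Kt>yz$.} We take $d=wt$ and $L=\eps y\min\{1,zs/t\}$. If $a=wst$, then \eqref{eq-five} implies $w\mid c_1$, so $c_1=0$. Then it implies $s\mid c$, which is impossible. Let $a\in\{w,s,t\}$. Since $w>5K$, we have
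$$|ma-c_1yz|<Kt+4K\eps wt<\tfrac15wt+\tfrac45wt=wt.$$
Hence $ma-c_1yz-cwt$ is nonzero, and its absolute value is less than
$$2|c|wt<2\eps yzws<yzws.$$
This contradicts \eqref{eq-five}. The resulting box has volume $\eps^2wy\min\{t,zs\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Let $N$ be the product of the prime factors of $n^*$ which exceed $5K$. Then $n^*\le(5K)^6N$, so it is enough to show that $\theta_n^2\gg N$. This is trivial for $N=1$. Otherwise let $t$ be the largest prime factor of $N$. The box $(1;t)$ and Theorem \ref{thm-criterion} give $\theta_n\gg t$, which suffices if $\omega(N)\le2$.

Let $\omega(N)\ge3$ and let $s$ be the second largest prime factor of $N$. If all prime factors of $N/(st)$ are exceptional, then $N<2Kt^2$ by Lemma \ref{lem-exceptional}, and the bound $\theta_n\gg t$ suffices again.

Otherwise let $w$ be the largest prime factor of $N/(st)$ which is not exceptional. Write
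$$N=YwWst,$$
where the prime factors of $Y$ are smaller than $w$, and those of $W$ lie between $w$ and $s$. Then $\omega(Y)+\omega(W)\le3$, and $Ws<2Kt$ by Lemma \ref{lem-exceptional}. By \eqref{eq-three} and Theorem \ref{thm-criterion},
\begin{equation}\label{eq-first}
\theta_n\gg wt.
\end{equation}
If $\omega(Y)\le1$, then $N<2Kw^2t^2$ and we are done.

Assume that $\omega(Y)\ge2$. If $W=1$, let $y<z$ be the two largest prime factors of $Y$. If $W>1$, then $W$ is prime and $\omega(Y)=2$; in this case let $y$ be the larger prime factor of $Y$ and let $z=W$. In both situations
$$N\le y^2zwst,$$
and Lemma \ref{lem-five} with Theorem \ref{thm-criterion} yields
\begin{equation}\label{eq-second}
\theta_n\gg wy\min\{t,zs\}.
\end{equation}
If $zs<2Kt$, then we multiply \eqref{eq-first} by \eqref{eq-second} and obtain
$$\theta_n^2\gg w^2yzst\ge N.$$
If $zs\ge2Kt$, then necessarily $W=1$, so $z<w$. Now \eqref{eq-second} gives
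$$\theta_n^2\gg w^2y^2t^2\ge N.$$
This covers all cases.
\end{proof}

\section{Polynomials with small $\theta_n$}

We split the coefficients of $\Phi_{Nr}$ into residue classes modulo $r$ and describe each class as a remainder modulo $\Phi_N$. This way of treating $\Phi_{Nr}$ was developed by Elder \cite{Elder} for the study of heights. First we show that the remainders of monomials are short on average.

\begin{lemma}\label{lem-remainder}
Let $N=mq$ be squarefree, where $q$ is prime. Let $\ell_i$ be the number of terms in the remainder of $x^i$ modulo $\Phi_N$. Then $\ell_0+\ldots+\ell_{N-1}\le2m^2N$.
\end{lemma}

\begin{proof}
Write $i=i_0+qi_1$ with $0\le i_0<q$ and $0\le i_1<m$. Since $\Phi_N(x)$ divides $\Phi_m(x^q)$, we have $x^i\equiv x^{i_0}S(x^q)\pmod{\Phi_N}$ for a polynomial $S$ of degree less than $\varphi(m)$. If $i_0<q-\varphi(m)$, then $x^{i_0}S(x^q)$ has degree less than $(q-1)\varphi(m)=\varphi(N)$. It is then the remainder itself, and $\ell_i\le m$. For each of the at most $m^2$ other values of $i$ we have $\ell_i\le N$.
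\end{proof}

\begin{proposition}\label{prop-sparse}
Let $mqr$ be squarefree, where $q$ and $r$ are prime. If $v$ is an integer with $vr\equiv1\pmod{mq}$, then
$$\theta_{mqr}\le2|v|m^4(r+mq).$$
\end{proposition}

\begin{proof}
Put $N=mq$ and write $\Phi_{Nr}(x)=\sum_{j=0}^{r-1}x^jG_j(x^r)$. Then $\deg G_j<\varphi(N)$. Let $\zeta$ be a primitive $N$th root of unity. For every $r$th root of unity $\rho\ne1$ we have $\Phi_{Nr}(\rho\zeta)=0$, so
$$rG_j(\zeta^r)=\sum_{\rho^r=1}(\rho\zeta)^{-j}\Phi_{Nr}(\rho\zeta)=\zeta^{-j}\Phi_{Nr}(\zeta).$$
By \eqref{eq-Phi},
$$\Phi_{Nr}(x)=\prod_{d\mid N}\Big(\frac{1-x^{dr}}{1-x^d}\Big)^{\mu(N/d)},$$
and the factor with $d=N$ takes the value $r$ at $x=\zeta$. Put $\eta=\zeta^r$, so that $\zeta=\eta^v$. We obtain
$$G_j(\eta)=\eta^{-vj}\prod_{d\mid N,\ d<N}\Big(\frac{1-\eta^d}{1-\eta^{dv}}\Big)^{\mu(N/d)}.$$

The factors with $d\mid m$ multiply to $U(\eta)$, where $U(x)=\Phi_m(x^v)/\Phi_m(x)$. As $(v,m)=1$, this is a Laurent polynomial, and it has at most $(|v|-1)\varphi(m)+1\le|v|m$ terms. The other factors have $q\mid d$, so they belong to the field $\mathbb Q(\eta^q)$ of degree $\varphi(m)$. Their product equals $R(\eta^q)$ for some $R\in\mathbb Q[x]$ with at most $m$ terms. Neither $U$ nor $R$ depends on $j$.

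Since $\Phi_N$ is the minimal polynomial of $\eta$, it follows that $G_j$ is the remainder of $x^{-vj}U(x)R(x^q)$ modulo $\Phi_N$, with exponents read modulo $N$. The product $U(x)R(x^q)$ has at most $|v|m^2$ terms. If $b$ is the exponent of one of them, then the numbers $b-vj$ with $0\le j<r$ meet each residue class modulo $N$ at most $r/N+1$ times. By Lemma \ref{lem-remainder}, the polynomials $G_0,\ldots,G_{r-1}$ together have at most
$$|v|m^2\cdot(r/N+1)\cdot2m^2N=2|v|m^4(r+N)$$
terms.
\end{proof}

It remains to find primes $q$ and $r$ of comparable size for which $v$ is bounded. The next lemma is a variant of a construction of Heath-Brown \cite{HeathBrown}. Sets of this kind were also combined with results on tuples of linear forms in \cite{GGPY}.

\begin{lemma}\label{lem-special}
For all $m,h\ge1$ there is a set of $h$ positive integers such that, for any two distinct elements $a$ and $a'$, the number $m(a-a')$ divides $a$ or $a'$.
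\end{lemma}

\begin{proof}
For $h=1$ take $\{1\}$. Suppose that $\mathcal A$ has the required property. Put $D=m\prod_{a\in\mathcal A}a$ and consider the set $\{D\}\cup(D+\mathcal A)$. For the pair $D$, $D+a$ we have $ma\mid D$. For the pair $D+a$, $D+a'$ we may assume that $m(a-a')\mid a$, and then $m(a-a')\mid D+a$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Apply Proposition \ref{pre-MT} to the set from Lemma \ref{lem-special} with $h=H$. We obtain two distinct elements $a$ and $a'$, depending only on $m$, such that
$$q=aX+1\quad\text{and}\quad r=a'X+1$$
are both prime for infinitely many $X$. For large $X$ these primes do not divide $m$. We choose the notation so that $m(a-a')\mid a'$. Then $v=a/(a-a')$ is an integer, and
$$vr-1=\frac{a'}{a-a'}\,q\equiv0\pmod{mq}.$$
Proposition \ref{prop-sparse} gives $\theta_{mqr}=O_m(X)$, while $\sqrt{mqr}>X$.
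\end{proof}

Taking for $m$ a product of $k-2$ distinct odd primes, we obtain the finiteness in Corollary \ref{cor-main}. The positivity is Theorem \ref{thm-lower} with $n^*=n$.

\end{document}
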